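\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathrm{P}(\mathbb{N})}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
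\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Op}{\mathrm{O}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{\mathrm{fin}}}
\newcommand{\sgo}{\mathsf{S}_1(\Gamma,\mathrm{O})}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rs}{{\upharpoonright}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}

\title{Menger sets, perfect sets and the Rothberger property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Rothberger property strengthens the Menger property by allowing only one set, instead of finitely many, to be chosen from each open cover.
We prove it consistent that a metrizable Menger space is Rothberger if and only if it contains no Cantor set.
Hence the question whether the Menger property and $\sgo$ differ for totally imperfect sets is independent of ZFC.
The main step is a structure theorem: in our model, and also in the Sacks model, the continuum is $\aleph_2$ and every Menger subset of the Cantor cube, as well as its complement, is a union of $\aleph_1$ compact sets.
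We also determine, in ZFC, which Sierpi\'nski sets are productively Hurewicz.
These results solve problems of Haberl--Szewczak--Zdomskyy, Szewczak--Weiss--Zdomskyy and Szewczak--Tsaban.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{1,2,\dots\}$ and regard the power set $\PN$ as the Cantor cube, with its usual topology and measure, and with the symmetric difference $\oplus$ as the group operation.
All spaces are Tychonoff, and the spaces that embed into the real line are called \emph{sets of reals}.
A space with no subspace homeomorphic to $\PN$ is \emph{totally imperfect}.

A space $X$ is \emph{Menger} if, given open covers $\cU_1,\cU_2,\dots$ of $X$, one can choose finite families $\cF_n\sub\cU_n$ so that every point of $X$ lies in some set $\bigcup\cF_n$.
It is \emph{Hurewicz} if one can arrange that every point lies in all but finitely many of these sets, and \emph{Rothberger} if one can cover $X$ using one-element families $\cF_n$.
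More generally, for classes of covers $\cA$ and $\cB$, the property $\sone(\cA,\cB)$ asserts that from any sequence of covers in $\cA$ one can form a cover in $\cB$ by taking one set from each term.
Taking finitely many sets from each term gives $\sfin(\cA,\cB)$.
The class of open covers is denoted by $\Op$.
Among the open covers by proper subsets, $\Omega$ consists of those in which every finite set lies in a single member, and $\Gamma$ consists of the infinite ones in which every point is missed by only finitely many members.
For sets of reals, Just, Miller, Scheepers and Szeptycki~\cite{JMSS} established the implications
\begin{equation}\label{eq:impl}
\text{Rothberger}\ \longrightarrow\ \sgo\ \longrightarrow\ \text{Menger and totally imperfect}.
\end{equation}

Menger conjectured that the sets of reals with his property are $\sigma$-compact.
Fremlin and Miller~\cite{FM} refuted this in ZFC, and Bartoszy\'nski and Tsaban~\cite{BT} constructed a totally imperfect Menger set whose cardinality is the dominating number $\fd$.
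The Cantor cube is Menger and not Rothberger, but all known ZFC examples with this behavior contain a copy of it.
Szewczak and Weiss~\cite[Section~4]{SW} raised the question whether the last implication in~\eqref{eq:impl} can be reversed.
Together with Zdomskyy~\cite{SWZ}, they showed that it cannot if $\cov(\cM)=\fc$; they note that such an example also follows from earlier work pointed out to them by Pol.
Haberl, Szewczak and Zdomskyy then asked whether there is an example in ZFC~\cite[Problem~8.2(1)]{HSZ}.

A related question is how far a Menger set must be from being $\sigma$-compact.
In the Sacks model, where $\fc=\aleph_2$, totally imperfect Menger sets have cardinality at most $\aleph_1$.
In the same model, Hurewicz sets, consonant sets and their complements are unions of $\aleph_1$ compact sets.
Both theorems are proved in~\cite{HSZ} by means of topological games.
It had been announced earlier that there are only $\fc$ Menger sets in that model; see Remark~\ref{rem:count}.

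We prove that, consistently, \emph{both} implications in~\eqref{eq:impl} are equivalences (Theorem~\ref{thm:main}).
In our model, a metrizable Menger space fails to be Rothberger only if it contains a Cantor set.
In particular, the ZFC example sought in~\cite{HSZ} does not exist.
The proof rests on a structure theorem for arbitrary Menger sets, valid in our model and in the Sacks model: each of them is a union of $\aleph_1$ compact sets, and so is its complement (Theorem~\ref{thm:structure}).
The Sacks model itself does not suffice for the first result, since it contains a Menger set of cardinality $\aleph_1$ without the property $\sgo$ (Theorem~\ref{thm:example}).
Finally, we settle the other question discussed in~\cite[Section~4]{SW}, due to Szewczak and Tsaban, on products of Sierpi\'nski sets with Hurewicz spaces (Theorem~\ref{thm:sierp}).

Our forcing is a variant of the splitting tree forcing of Shelah and Spinas; see~\cite{Sp,Sch}.
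The plan of making all sets of cardinality $\aleph_1$ small by adding infinitely equal reals, while excluding small sets of cardinality $\aleph_2$, was used for strong measure zero by Goldstern, Judah and Shelah~\cite{GJS}.
The main new tool is Proposition~\ref{prop:cover}, which locates the compact sets of an iterated extension relative to a Menger set from the ground model.

\section{Menger sets as unions of $\aleph_1$ compact sets}

Let $\Pi:=\prod_{n\in\N}\{1,\dots,n\}$, a homeomorphic copy of $\PN$.
For a point $y$ of $\Pi$ or $\PN$ and $i\ge0$, the \emph{cylinder} $[y\rs i]$ of length $i$ is the set of points that agree with $y$ on the first $i$ coordinates.

\begin{defn}
A set $A\sub\Pi$ is \emph{full} if $\{y(n):y\in A\}=\{1,\dots,n\}$ for all but finitely many $n$.
The forcing $\bF$ consists of the nonempty compact sets $T\sub\Pi$ all of whose nonempty relatively open subsets are full.
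Smaller sets are stronger conditions.
\end{defn}

Replacing ``full'' by ``infinite'' we obtain the Sacks forcing $\bS$.
The \emph{$\bF$-model} and the \emph{Sacks model} are the extensions of a model of GCH by the countable support iterations of length $\omega_2$ of $\bF$ and $\bS$, respectively.

\begin{thm}\label{thm:structure}
In the $\bF$-model and in the Sacks model, $\fc=\aleph_2$ and every Menger set $X\sub\PN$ has the following properties.
\begin{enumerate}
\item There is a family of at most $\aleph_1$ compact subsets of $X$ such that every compact subset of $X$ is contained in one of them. In particular, $X$ is a union of at most $\aleph_1$ compact sets.
\item The set $\PN\sm X$ is a union of at most $\aleph_1$ compact sets.
\end{enumerate}
\end{thm}

We treat the two models together.
Let $\bQ$ be $\bF$ or $\bS$, and let \emph{large} mean full or infinite, accordingly.
Supersets of large sets are large, and a set is large if its closure is large.
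A nonempty relatively clopen subset of a condition is a condition.

A compact subset of $\Pi$ or $\PN$ is coded by the tree of initial segments of its points.
In a bigger model, the same letter denotes the set of all branches of that tree.
Inclusions, finite unions, finite intersections and nonemptiness of compact sets are absolute.
The intersection of a $\bQ$-generic filter is a single new point, whose name is $\dot g$.

\begin{lem}\label{lem:select}
For large sets $A_1,A_2,\dots$ there are finite sets $F_i\sub A_i$ such that $\bigcup_{i\ge k}F_i$ is large for every $k$.
\end{lem}

\begin{proof}
For infinite sets, take $|F_i|=i$.
For full sets, choose $n_1<n_2<\dotsb$ such that $A_i$ takes all values at every coordinate $n\ge n_i$.
Let $F_i$ take all values at the coordinates $n$ with $n_i\le n<n_{i+1}$.
\end{proof}

Let $\dot L$ be a $\bQ$-name for a compact subset of $\PN$, and let $\varphi$ assign a compact set $\varphi(y)\sub\PN$ to each point $y$ of a condition $T$.
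We say that $T$ \emph{reads $\dot L$ through $\varphi$} if, for every clopen set $B\sub\PN$, the set
\[
T_B:=\{y\in T:\varphi(y)\cap B\ne\emptyset\}
\]
is clopen in $T$, and $T$ forces that $\dot L$ meets $B$ exactly when $\dot g\in T_B$.
In this case the relation $z\in\varphi(y)$ is closed.
Thus, for every condition $T'\sub T$, the set $\varphi(T'):=\bigcup_{y\in T'}\varphi(y)$ is compact.
Moreover, $T'$ forces $\dot L\sub\varphi(T')$, since $T'\cap T_B=\emptyset$ for every clopen set $B$ disjoint from $\varphi(T')$.

\begin{lem}\label{lem:fusion}
The forcing $\bQ$ is proper and $\omega^\omega$-bounding.
For every name $\dot L$ for a compact subset of $\PN$, densely many conditions read $\dot L$ through some map.
\end{lem}

\begin{proof}
First let $\bQ=\bF$.
Given a condition $T$ and a dense open set $\cD$, there is a finite disjoint family of members of $\cD$, contained in $T$, whose union has the same projection to every coordinate as $T$.
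Indeed, take $T'\sub T$ in $\cD$, and $l$ such that $T'$ takes all values at every coordinate $n>l$.
Add to $T'$ one member of $\cD$ inside each nonempty set $T\cap[y\rs l]$ that is disjoint from $T'$.

Now let $\cD_1,\cD_2,\dots$ be dense open sets.
We may assume that each member of $\cD_n$ lies in one cylinder of length $n$.
Put $\cE_0:=\{T\}$, and obtain $\cE_n$ by applying the previous paragraph to $\cD_n$ and to each member of $\cE_{n-1}$.
Let $S:=\bigcap_n\bigcup\cE_n$.
For $R\in\cE_n$, compactness shows that $S\cap R$ has the same projections as $R$, and so it is full.
These sets form a clopen base of $S$.
Hence $S$ is a condition below $T$, and each finite set $\cE_n\sub\cD_n$ is predense below $S$.
For $\bQ=\bS$, we reach the same conclusion by choosing two disjoint members of $\cD_n$ inside each member of $\cE_{n-1}$.

If the sets $\cD_n$ list the dense open sets of a countable elementary submodel containing $T$, then each $\cE_n$ can be chosen in the submodel, and $S$ is generic over it.
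If the members of $\cD_n$ decide $\dot f(n)$, then $S$ leaves finitely many possibilities for each $\dot f(n)$.
Finally, suppose that the members of $\cD_n$ decide which cylinders of length $n$ meet $\dot L$.
For $y\in S$, the decisions made by the members of $\cE_1,\cE_2,\dots$ containing $y$ form the tree of a compact set $\varphi(y)$.
Then $S$ reads $\dot L$ through $\varphi$.
\end{proof}

Let $\bP_\alpha$ be the countable support iteration of $\bQ$ of length $\alpha$ over a model $V$ of ZFC, and let $G_\alpha$ denote a generic filter for it.
We use the following standard facts~\cite{Ab,Go}.
In them, $N$ is a countable elementary submodel of a sufficiently large $H(\chi)$, and it contains the iteration and the ordinals mentioned.
\begin{enumerate}
\item[(F1)] The forcing $\bP_\alpha$ is proper and $\omega^\omega$-bounding. No real appears for the first time at a stage of uncountable cofinality. For limit $\alpha$, a condition $r$ is in $G_\alpha$ if $r\rs\beta\in G_\beta$ for all $\beta<\alpha$.
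\item[(F2)] If $G_\beta$ contains an $N$-generic condition, then $N[G_\beta]\prec H(\chi)[G_\beta]$ and $N[G_\beta]\cap V=N$.
\item[(F3)] Let $\beta<\gamma$, let $q\in\bP_\beta$ be $N$-generic, and let $\dot r$ be a $\bP_\beta$-name such that $q$ forces $\dot r\in\bP_\gamma\cap N$ and $\dot r\rs\beta\in\dot G_\beta$. Then some $N$-generic $q'\in\bP_\gamma$ with $q'\rs\beta=q$ forces $\dot r\in\dot G_\gamma$.
\item[(F4)] If $V$ satisfies GCH, then $\bP_{\omega_2}$ preserves cardinals and forces $\fc=2^{\aleph_1}=\aleph_2$. For $\delta<\omega_2$, the model $V[G_\delta]$ satisfies CH, and $V[G_{\omega_2}]$ is its extension by a countable support iteration of $\bQ$.
\end{enumerate}

For a set $A\sub\PN$ in $V$, let $\cK(A)$ be the family of compact subsets of $A$, \emph{as computed in $V$}.
Its members are reinterpreted in extensions of $V$.

\begin{lem}\label{lem:glue}
Let $A\sub\PN$ be in $V$ and let $D\in\cK(A)$.
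In $V[G_\alpha]$, let $L\sub\PN$ be a set such that, for every clopen set $B\supseteq D$, the set $L\sm B$ is contained in a member of $\cK(A)$.
Then $L$ is contained in a member of $\cK(A)$.
\end{lem}

\begin{proof}
Put $B_0:=\PN$.
For $i\ge1$, let $B_i$ be the union of the cylinders of length $i$ that meet $D$, and choose $D_i\in\cK(A)$ containing $L\sm B_i$.
By properness, all the sets $D_i$ belong to one countable subfamily of $\cK(A)$ from $V$.
Since the extension is $\omega^\omega$-bounding and $\cK(A)$ is closed under finite unions, there is in $V$ a sequence of sets $D_i'\in\cK(A)$ with $D_i\sub D'_i$.
In $V$, the set
\[
D':=D\cup\bigcup_{i\ge1}(D_i'\cap B_{i-1})
\]
is a compact subset of $A$.
In $V[G_\alpha]$, every point of $L\sm D$ lies in $B_{i-1}\sm B_i$ for some $i$, and hence in $D_i'\cap B_{i-1}\sub D'$.
\end{proof}

The Menger property enters only through the next lemma.
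Covers of the same kind are used in~\cite[Section~2]{HSZ}.

\begin{lem}\label{lem:menger}
Let $X\sub\PN$ be a Menger set and let $K_1,K_2,\dots$ be compact sets disjoint from $X$.
There is a compact set $C\supseteq K_1$, disjoint from $X$, such that $C\cap K_n$ is clopen in $K_n$ for every $n$.
\end{lem}

\begin{proof}
For each $n$, the complements of the clopen supersets of $K_1\cup\dots\cup K_n$ form a cover of $X$ that is closed under finite unions.
Hence there are clopen sets $W_n\supseteq K_1\cup\dots\cup K_n$ such that $C:=\bigcap_nW_n$ is disjoint from $X$.
We have $K_1\sub C$ and $C\cap K_n=K_n\cap\bigcap_{m<n}W_m$.
\end{proof}

\begin{prop}\label{prop:cover}
In $V$, let $X\sub\PN$ be a Menger set and let $Z:=\PN\sm X$.
For every ordinal $\alpha$, each compact set $L\sub\PN$ in $V[G_\alpha]$ is contained in a member of $\cK(X)$ or meets a member of $\cK(Z)$.
\end{prop}

\begin{proof}
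Call a set \emph{small} if it is contained in a member of $\cK(X)$.
For a compact set, both alternatives in the proposition are absolute between the extensions of $V$ that contain its code.

We argue by induction on $\alpha$.
The case $\alpha=0$ is clear, and the case of uncountable cofinality follows from (F1).
So let $\alpha$ be a successor or a limit of countable cofinality, and suppose that $L$ is a counterexample.

\smallskip
\emph{Step 1: a reduction.}
Remove from $L$ all clopen sets whose intersection with $L$ is small, and call the remaining compact set $L'$.
By compactness, every compact subset of $L\sm L'$ is small.
In particular, $L'\ne\emptyset$.
Suppose that $B$ is clopen and $L'\cap B\sub D\in\cK(X)$.
For every clopen $B'\supseteq D$, the set $(L\cap B)\sm B'$ is a compact subset of $L\sm L'$.
By Lemma~\ref{lem:glue}, the set $L\cap B$ is small, and so $L'\cap B=\emptyset$.

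Replacing $L$ by $L'$, we obtain a name $\dot L$ and a condition $p\in\bP_\alpha$ which forces that $\dot L$ is a nonempty compact set, disjoint from all members of $\cK(Z)$, and that
\begin{equation}\label{eq:kernel}
\dot L\cap B\text{ is not small whenever $B$ is a clopen set meeting }\dot L.
\end{equation}

\smallskip
\emph{Step 2: good points.}
In each of Steps 3 and 4 we shall specify a set $K_1\in\cK(Z)$, possibly after strengthening $p$.
Once this is done, take a countable model $N\prec H(\chi)$ containing $X$, $\bP_\alpha$, $p$, $K_1$ and all names fixed so far.
Apply Lemma~\ref{lem:menger} in $V$ to an enumeration of $\cK(Z)\cap N$ that begins with $K_1$.
This gives a set $C\in\cK(Z)$ containing $K_1$ such that, for each $K\in\cK(Z)\cap N$, there is a clopen set $W$ with $C\cap K=W\cap K$.
These equalities persist in all extensions.
We shall reach a contradiction by finding a generic filter that contains $p$ and for which $L$ meets $C$.

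Suppose that $\beta\in N\cap\alpha$ and that $G_\beta$ contains an $N$-generic condition.
In $V[G_\beta]$, call a point $z$ \emph{good} if $z\in C\cap N[G_\beta]$ and $z$ lies in a member of $\cK(Z)\cap N$.

\begin{claim}
If $z$ is good and $(D_i)_{i\in\N}\in N[G_\beta]$ is a sequence of members of $\cK(Z)$, then $D_i\cap[z\rs i]\sub C$ for all but finitely many $i$.
\end{claim}

To see this, put $E:=\{z\}\cup\bigcup_i(D_i\cap[z\rs i])$.
Outside any neighborhood of $z$, the set $E$ is covered by finitely many of the sets $D_i$.
Apply Lemma~\ref{lem:glue} with a set $D\in\cK(Z)$ containing $z$.
It shows that $E$ is contained in some $K\in\cK(Z)$.
Since $E\in N[G_\beta]$, by (F2) we may take $K\in N$.
Let $W$ be clopen with $C\cap K=W\cap K$.
Then $z\in W$, and for all large enough $i$ we have $D_i\cap[z\rs i]\sub K\cap W\sub C$.
The Claim is proved.

Note that each set $D_i$ in the Claim belongs to $N$, again by (F2).

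\smallskip
\emph{Step 3: the case $\alpha=\beta+1$.}
By Lemma~\ref{lem:fusion}, we may assume that $p\rs\beta$ forces that $T:=p(\beta)$ reads $\dot L$ through a map $\varphi$.
If $p\rs\beta\in G_\beta$, then the following holds in $V[G_\beta]$ for every clopen set $B$:
\begin{equation}\label{eq:succ}
\text{if $T'$ is a nonempty clopen subset of $T_B$, then $\varphi(T')\cap B$ meets a member of $\cK(Z)$.}
\end{equation}
Indeed, $T'$ forces $\emptyset\neq\dot L\cap B\sub\varphi(T')\cap B$.
By~\eqref{eq:kernel}, the compact set $\varphi(T')\cap B$ is not small, and the inductive hypothesis applies to it.

Strengthening $p\rs\beta$, we may therefore assume that it forces $\varphi(T)$ to meet a fixed set $K_1\in\cK(Z)$.
Choose $N$ and $C$ as in Step~2, and let $G_\beta$ contain an $N$-generic condition below $p\rs\beta$.
In $V[G_\beta]$, define
\[
A:=\{y\in T\cap N[G_\beta]:\varphi(y)\text{ contains a good point}\}.
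\]
Since $\varphi(T)$ meets $K_1\sub C$, elementarity gives $A\ne\emptyset$.
We show that the closure $\overline A$ is a condition.

Fix $y\in A$ and a good point $z\in\varphi(y)$.
For each $i$, let
\[
A_i:=\{y'\in T\cap[y\rs i]:\varphi(y')\cap[z\rs i]\text{ meets a member of }\cK(Z)\}.
\]
By~\eqref{eq:succ}, the set $A_i$ is dense in $T_{[z\rs i]}\cap[y\rs i]$, which is a neighborhood of $y$ in $T$.
Thus $A_i$ is large.
Take finite sets $F_i\sub A_i$ as in Lemma~\ref{lem:select}, and sets $D_i\in\cK(Z)$ such that
\[
\varphi(y')\cap[z\rs i]\cap D_i\ne\emptyset\quad\text{for all }y'\in F_i.
\]
By elementarity, both sequences can be chosen in $N[G_\beta]$.
Then $F_i\sub N[G_\beta]$, and each displayed intersection has a point in $N[G_\beta]$.
By the Claim, these points are good for all but finitely many $i$.
Hence, for all large enough $k$, the set $A\cap[y\rs k]$ contains the large set $\bigcup_{i\ge k}F_i$.

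It follows that $\overline A$ is a condition below $T$.
For every clopen set $B\supseteq C$ we have $A\sub T_B$, and thus $\overline A\sub T_B$.
So $\overline A$ forces that $\dot L$ meets every clopen superset of $C$, that is, that $\dot L$ meets $C$.
This is a contradiction.

\smallskip
\emph{Step 4: the case of a limit $\alpha$ of countable cofinality.}
We follow the scheme of Shelah's proof that properness is preserved, and carry a good point along the construction.

Let $\beta<\alpha$ and work in $V[G_\beta]$.
For $r\le p$ with $r\rs\beta\in G_\beta$, let $H_\beta(r)$ be the complement of the union of all clopen sets that $r$ forces to be disjoint from $\dot L$ in the quotient $\bP_\alpha/G_\beta$.
In the quotient, $r$ forces $\dot L\sub H_\beta(r)$.
A clopen set $B$ meets $H_\beta(r)$ if and only if some $r'\le r$ with $r'\rs\beta\in G_\beta$ forces, in $\bP_\alpha$, that $\dot L$ meets $B$.
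In that case $H_\beta(r)\cap B$ is not small, by~\eqref{eq:kernel}.
The inductive hypothesis yields:
\begin{equation}\label{eq:hull}
\text{if a clopen set $B$ meets $H_\beta(r)$, then $H_\beta(r)\cap B$ meets a member of $\cK(Z)$.}
\end{equation}
The set $H_\beta(r)$ does not change when $r\rs\beta$ is replaced by a stronger element of $G_\beta$.

Let $K_1\in\cK(Z)$ meet $H_0(p)$, and choose $N$ and $C$ as in Step~2.
Fix ordinals $0=\alpha_0<\alpha_1<\dotsb$ in $N$ that are cofinal in $\alpha$.
We construct $N$-generic conditions $q_n\in\bP_{\alpha_n}$ with $q_{n+1}\rs\alpha_n=q_n$, and $\bP_{\alpha_n}$-names $\dot p_n$, such that $q_n$ forces:
\begin{enumerate}
\item[(a)] $\dot p_n\in\bP_\alpha\cap N$, $\dot p_n\rs\alpha_n\in\dot G_{\alpha_n}$, and $\dot p_n\le\dots\le\dot p_0=p$;
\item[(b)] $H_{\alpha_n}(\dot p_n)$ contains a good point;
\item[(c)] there is a cylinder of length $n$ that meets $C$ and is forced by $\dot p_n$ to meet $\dot L$.
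\end{enumerate}
For $n=0$, take the trivial condition $q_0$.
Any point of $H_0(p)\cap K_1\cap N$ witnesses (b).

Suppose that $q_n$ and $\dot p_n$ are defined.
Write $\beta:=\alpha_n$ and $\gamma:=\alpha_{n+1}$, and work in $V[G_\beta]$ with $q_n\in G_\beta$.
Let $z\in H_\beta(p_n)$ be good.
For every $i$, there are $r_i\le p_n$ with $r_i\rs\beta\in G_\beta$, and $D_i\in\cK(Z)$, such that
\begin{equation}\label{eq:step}
r_i\Vdash\dot L\cap[z\rs i]\ne\emptyset
\qquad\text{and}\qquad
r_i\rs\gamma\Vdash H_\gamma(r_i)\cap[z\rs i]\cap D_i\ne\emptyset.
\end{equation}
Here the forcing relations are those of $\bP_\alpha$ and $\bP_\gamma$ over $V$.
To find $r_i$ and $D_i$, first take $r\le p_n$ with $r\rs\beta\in G_\beta$ that forces $\dot L$ to meet $[z\rs i]$.
Extend $G_\beta$ to a generic filter $G_\gamma$ containing $r\rs\gamma$.
The set $H_\gamma(r)\cap[z\rs i]$ is nonempty, so by~\eqref{eq:hull} it meets some $D_i\in\cK(Z)$.
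This is forced by some $s\in G_\gamma$ with $s\le r\rs\gamma$.
Let $r_i$ agree with $s$ below $\gamma$ and with $r$ from $\gamma$ on.

By elementarity, we may choose the sequence $(r_i,D_i)_{i\in\N}$ in $N[G_\beta]$.
Its terms then belong to $N$.
By the Claim, there is $i>n$ with $D_i\cap[z\rs i]\sub C$.
Put $p_{n+1}:=r_i$.
Back in $V$, let $\dot p_{n+1}$ be a $\bP_\beta$-name for this condition, and obtain $q_{n+1}$ by applying (F3) to $q_n$ and $\dot p_{n+1}\rs\gamma$.

Then (a) holds, and (c) holds because $z\in C$ and $i>n$.
If $q_{n+1}\in G_\gamma$, then by~\eqref{eq:step} the set $H_\gamma(p_{n+1})\cap[z\rs i]\cap D_i$ is nonempty.
It belongs to $N[G_\gamma]$, so it has a point in $N[G_\gamma]$.
That point lies in $C\cap D_i$, and hence it is good.
This proves (b) and completes the construction.

Let $G_\alpha$ contain the condition $\bigcup_nq_n$.
By (a), we have $p_n\rs\alpha_m\in G_{\alpha_m}$ for all $m\ge n$.
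By (F1), all conditions $p_n$, including $p$, are in $G_\alpha$.
By (c), the compact sets $L$ and $C$ meet a common cylinder of each length.
Thus they intersect, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The equality $\fc=\aleph_2$ is part of (F4).
Work in $V[G_{\omega_2}]$, and fix a name $\dot X$ for $X$.
Each intermediate model has $\aleph_1$ reals, and no reals are added at stages of cofinality $\omega_1$.
Closing off in $\omega_1$ steps, we find $\delta<\omega_2$ with the following properties.
\begin{enumerate}
\item[(i)] Every $x\in X\cap V[G_\delta]$ has a $\bP_\delta$-name $\dot x$ such that some condition in $G_\delta$ forces $\dot x\in\dot X$.
\item[(ii)] If a compact set coded in $V[G_\delta]$ meets $X$, then it meets $X\cap V[G_\delta]$. The same holds for $\PN\sm X$.
\item[(iii)] For every sequence in $V[G_\delta]$ of covers of $X$ by clopen subsets of $\PN$, some sequence of finite subfamilies witnessing the Menger property of $X$ is in $V[G_\delta]$.
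\end{enumerate}
By (i), the set $X':=X\cap V[G_\delta]$ belongs to $V[G_\delta]$.
Let $Z'$ be its complement in that model.
By (ii), a family of clopen sets from $V[G_\delta]$ that covers $X'$ also covers $X$.
Hence, by (iii), the set $X'$ is Menger in $V[G_\delta]$.

Apply Proposition~\ref{prop:cover} with $V[G_\delta]$ as the ground model.
The families $\cK(X')$ and $\cK(Z')$ have cardinality at most $\aleph_1$.
By (ii), in the final model the members of $\cK(X')$ are subsets of $X$, and the members of $\cK(Z')$ are disjoint from $X$.
A compact subset of $X$ meets no member of $\cK(Z')$, so it is contained in a member of $\cK(X')$.
A point outside $X$ lies in no member of $\cK(X')$, so it lies in a member of $\cK(Z')$.
\end{proof}

\begin{rem}\label{rem:count}
By the Fremlin--Miller theorem, $\aleph_1$ cannot be replaced by $\aleph_0$ in any model.
Theorem~\ref{thm:structure} implies that in both models $\PN$ has only $\aleph_2^{\aleph_1}=\fc$ Menger subsets.
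For the Sacks model, this count was announced without proof in~\cite{Zd}, where it is attributed to Gartside, Medini and Zdomskyy.
\end{rem}

\section{Totally imperfect Menger sets with the Rothberger property}

We now use the feature of $\bF$ that the Sacks forcing lacks.

\begin{thm}\label{thm:main}
The following assertions hold in the $\bF$-model.
\begin{enumerate}
\item A metrizable space is Rothberger if and only if it is Menger and totally imperfect.
\item For $\cA\in\{\Gamma,\Omega\}$, a set of reals satisfies $\sone(\cA,\Omega)$ if and only if it satisfies $\sfin(\cA,\Omega)$ and is totally imperfect.
\item An arbitrary space is Rothberger if and only if it is Menger and cannot be mapped continuously onto $[0,1]$.
\end{enumerate}
\end{thm}

The feature in question is that the generic point guesses partial functions, however sparse their domains are.

\begin{lem}\label{lem:guess}
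In the $\bF$-model, let $\cF_1,\cF_2,\dots$ be nonempty finite sets.
Let $\Psi$ be a family of at most $\aleph_1$ functions $\psi$, each defined on an infinite subset of $\N$, with $\psi(n)\in\cF_n$.
Then some $h\in\prod_n\cF_n$ agrees with every $\psi\in\Psi$ at a point of its domain.
\end{lem}

\begin{proof}
We may assume that $\cF_n=\{1,\dots,k_n\}$.
Put $m_n:=k_1+\dots+k_n$.
There is $\alpha<\omega_2$ such that $V[G_\alpha]$ contains the sequence $(k_n)_{n\in\N}$ and every member of $\Psi$.
Let $g$ be the $\bF$-generic point added over this model.

Fix $\psi\in\Psi$.
Every condition $T$ is full, so the set $\{y\in T:y(m_n)=\psi(n)\}$ is nonempty for some $n$ in the domain of $\psi$.
This set is a condition.
By genericity, $g(m_n)=\psi(n)$ for some $n$.
Hence $h(n):=\min\{g(m_n),k_n\}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Rothberger property implies the Menger property, passes to closed subspaces and continuous images, and fails for $\PN$.
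This gives the forward implications in (1) and (3).
The forward implication in (2) follows from~\eqref{eq:impl}, since $\sone(\cA,\Omega)$ implies $\sgo$.
We prove the converses.

(1) Let $X$ be metrizable, Menger and totally imperfect.
Being Lindel\"of, it may be viewed as a subspace of $[0,1]^\N$.
Take a continuous surjection $f\colon\PN\to[0,1]^\N$.
The set $f^{-1}[X]$ is homeomorphic to a closed subspace of $\PN\times X$, and so it is Menger.
By Theorem~\ref{thm:structure}, this set, and hence also $X$, is a union of at most $\aleph_1$ compact sets.
The compact subsets of $X$ are countable, and thus $|X|\le\aleph_1$.

Let $\cU_1,\cU_2,\dots$ be open covers of $X$.
Split $\N$ into infinitely many infinite sets and use the Menger property on each of them.
We obtain nonempty finite families $\cF_n\sub\cU_n$ such that each $x\in X$ lies in $\bigcup\cF_n$ for infinitely many $n$.
For these $n$, choose $\psi_x(n)\in\cF_n$ containing $x$.
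Lemma~\ref{lem:guess}, applied to $\{\psi_x:x\in X\}$, gives sets $h(n)\in\cU_n$ that cover $X$.

(2) A set of reals $X$ satisfying $\sfin(\cA,\Omega)$ is Menger~\cite{JMSS}.
If it is totally imperfect, then $|X|\le\aleph_1$, as above.
Given covers $\cU_n$ from $\cA$, split $\N$ as before.
We obtain nonempty finite families $\cF_n\sub\cU_n$ such that every finite subset of $X$ is contained in a member of $\cF_n$ for infinitely many $n$.
Apply Lemma~\ref{lem:guess} with one function for each finite subset of $X$.

(3) Let $X$ be a Menger space with no continuous map onto $[0,1]$, and let $\cU_1,\cU_2,\dots$ be open covers of $X$.
Refine each of them by a countable cover consisting of cozero sets.
There is a continuous map $f\colon X\to[0,1]^\N$ such that all these refinements are preimages of open covers of $f[X]$.
The space $f[X]$ is Menger.
If it contained a Cantor set, then by the Tietze theorem it could be mapped onto $[0,1]$.
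So $f[X]$ is Rothberger by (1), and a selection covering $f[X]$ yields one covering $X$.
\end{proof}

Together with the example of Szewczak, Weiss and Zdomskyy~\cite{SWZ}, or with Theorem~\ref{thm:example} below, this gives the following result.

\begin{cor}
Each of the following statements is independent of ZFC.
\begin{enumerate}
\item Every totally imperfect Menger set of reals satisfies $\sgo$.
\item Every totally imperfect Menger set of reals is Rothberger.
\end{enumerate}
\end{cor}

\section{A small Menger set that does not satisfy $\sgo$}

Since $\sgo$ is preserved by continuous maps, it is natural to ask for a Menger set that fails $\sgo$ although all its continuous images in $\PN$ are totally imperfect (\cite[Problem~5.3]{SWZ}, \cite[Problem~8.2(2)]{HSZ}).
By Theorem~\ref{thm:main}, the $\bF$-model has no such set.
We show that the Sacks model has one.
Let $\cof(\cN)$ and $\cof(\cM)$ denote the cofinalities of the ideals of null sets and of meager sets.

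\begin{thm}\label{thm:example}
Assume that $\cof(\cN)=\aleph_1$.
There is a Menger set of reals of cardinality $\aleph_1$ that does not satisfy $\sgo$.
\end{thm}

The proof moves the category argument of~\cite[Section~3]{SWZ} to spaces of continuous functions.

\begin{proof}
We work in the Cantor space $\PN^\N$, with unions taken coordinatewise.
Write $x\sub^*y$ if $x(n)\sub y(n)$ for all but finitely many $n$.
Let $\Fin$ be the family of finite subsets of $\N$.
For $k\ge0$, define compact sets
\[
E_k:=\{x:|x(n)|\le n^k\text{ for all }n\},\qquad
R_k:=\{x:|x(n)|\le 2^{n-k}\text{ for all }n\}.
\]
By Bartoszy\'nski's characterization of $\cof(\cN)$~\cite[Section~2.3]{BJ}, there are $\aleph_1$ elements of $E_1$ such that every $h\in\N^\N$ satisfies $h(n)\in x(n)$ for one of these elements $x$ and all but finitely many $n$.
Apply this to functions whose $n$th value is a set of size at most $n^{k-1}$, and take unions.
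For each $k\ge1$ we get points $e^k_\alpha\in E_k$, $\alpha<\omega_1$, such that every $e\in E_{k-1}$ satisfies $e\sub^*e^k_\alpha$ for some $\alpha$.

Let $C_k$ be the Polish space of continuous maps from $E_k$ to $R_k$, with the uniform metric.
Since $\cof(\cM)\le\cof(\cN)=\aleph_1$, there are maps $g^k_\alpha\in C_k$, $\alpha<\omega_1$, such that every meager set contains $g^k_\alpha$ for only countably many $\alpha$.
Put $x^k_\alpha:=e^k_\alpha\cup g^k_\alpha(e^k_\alpha)$.
Let $M$ be the countable family of self-maps of $\PN^\N$ that overwrite finitely many coordinates by fixed finite sets.
Define
\[
X:=\{\mu(x^k_\alpha):\mu\in M,\ k\ge1,\ \alpha<\omega_1\}\sub\Fin^\N.
\]

For each $n$, the sets $U^n_m:=\{x\in X:m\notin x(n)\}$, $m\in\N$, form a cover from $\Gamma$.
For every $h\in\N^\N$, there is $x\in X$ with $h(n)\in x(n)$ for all $n$.
This point lies in no set $U^n_{h(n)}$.
So $X$ fails $\sgo$, and in particular $|X|=\aleph_1$.

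It remains to show that $X$ is Menger.
For $k\ge1$, $\mu\in M$ and $g\in C_k$, the set
\[
\Phi_{k,\mu}(g):=\{\mu(e\cup g(e)):e\in E_k\}
\]
is compact.
For an open set $U\sub\PN^\N$, the set $O_{k,\mu}(U):=\{g\in C_k:\Phi_{k,\mu}(g)\sub U\}$ is open.
We check that it is dense when $X\sub U$.

Fix $e\in E_k$, and take $\alpha$ with $e\sub^*e^{k+1}_\alpha$.
For all but finitely many $n$,
\[
|x^{k+1}_\alpha(n)|\le n^{k+1}+2^{n-k-1}\le2^{n-k}.
\]
Hence the points $c\in R_k$ that agree with $x^{k+1}_\alpha$ on all but finitely many coordinates are dense in $R_k$.
For each of them, $\mu(e\cup c)\in X\sub U$.
Given $g\in C_k$ and $\varepsilon>0$, choose such a point $c$ at distance less than $\varepsilon$ from $g(e)$.
For all $e'$ in a clopen neighborhood of $e$, we still have $\mu(e'\cup c)\in U$, and $c$ is at distance less than $\varepsilon$ from $g(e')$.
By compactness of $E_k$, we obtain a locally constant map in $O_{k,\mu}(U)$ within $\varepsilon$ of $g$.

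Now let $\cU_1,\cU_2,\dots$ be covers of $X$ by open subsets of $\PN^\N$.
For each $k$ and $\mu$, the Baire theorem gives a countable subset of $\bigcap_nO_{k,\mu}(\bigcup\cU_n)$ that is dense in $C_k$.
List all the corresponding compact sets $\Phi_{k,\mu}(g)$ in one sequence, and let $\cF_n\sub\cU_n$ be a finite cover of the $n$th of them.
Put $U:=\bigcup_n\bigcup\cF_n$.
Each set $O_{k,\mu}(U)$ is open and dense, so it contains $g^k_\alpha$ for all but countably many $\alpha$.
For these $\alpha$ we have $\mu(x^k_\alpha)\in U$.
Thus $X\sm U$ is countable, and it can be covered by adding one set to each family $\cF_n$.
\end{proof}

\begin{rem}
In the Sacks model, $\cof(\cN)=\aleph_1<\fc$.
There, all continuous images of the above set are totally imperfect, because they have cardinality less than $\fc$.
The problem stated at the beginning of this section is therefore independent of ZFC.
We also get a negative answer to the question in~\cite[Section~8]{HSZ} whether all Menger sets of cardinality $\aleph_1$ satisfy $\sgo$ in that model.
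\end{rem}

\section{Products of Sierpi\'nski sets with Hurewicz spaces}

A \emph{Sierpi\'nski set} is an uncountable subset of $\PN$ with no uncountable null subset.
Such sets are Hurewicz.
Szewczak and Tsaban (\cite[Problem~7.5]{ST1}, \cite[Problem~5.5]{ST2}) asked whether every Sierpi\'nski set has a non-Hurewicz product with some Hurewicz set of reals, or with some general Hurewicz space, and whether this holds at least under CH.
Szewczak and Weiss~\cite[Section~4]{SW} obtained results of this type for $\sone(\Gamma,\Gamma)$ and $\sgo$, assuming equalities between cardinal characteristics.
The original questions have a complete answer.

We identify an infinite subset of $\N$ with its increasing enumeration.
Recall that $\fb$ and $\fd$ are the least cardinalities of an unbounded and of a dominating subset of $\N^\N$, with respect to eventual domination $\le^*$.

\begin{thm}\label{thm:sierp}
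Let $S$ be a Sierpi\'nski set.
\begin{enumerate}
\item There is a Hurewicz space $Y$ such that $S\times Y$ is not Lindel\"of.
\item There is a Hurewicz set of reals $Y$ such that $S\times Y$ is not Hurewicz if and only if $|S|\ge\fb$.
\item If $\fb=\fd\le|S|$, in particular under CH, there is a Hurewicz set of reals $Y$ such that $S\times Y$ is not Menger.
\end{enumerate}
\end{thm}

We use some classical facts; see~\cite{JMSS}.
Continuous images in $\N^\N$ of Hurewicz spaces are bounded, and those of Menger spaces are not dominating.
A separable metrizable space that is a union of fewer than $\fb$ Hurewicz subspaces is Hurewicz.
A set $Y\sub\PN$ is Hurewicz exactly when each $G_\delta$ superset of $Y$ has a $\sigma$-compact subset containing $Y$~\cite[Theorem~5.7]{JMSS}.

\begin{lem}\label{lem:H}
For every Sierpi\'nski set $S$, there is a Sierpi\'nski set $H$ of outer measure one that is disjoint from $S\oplus\Fin$.
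\end{lem}

\begin{proof}
The set $S':=S\oplus\Fin$ is Sierpi\'nski.
It suffices to find a Sierpi\'nski set $H_0$ disjoint from $S'$.
Then $H:=H_0\oplus\Fin$ is Sierpi\'nski and disjoint from $S'$, and it has outer measure one by the zero-one law.

Suppose that $\fc>\aleph_1$.
Take $S_0\sub S$ of cardinality $\aleph_1$.
The set $S_0\oplus S'$ meets a null perfect set in at most $\aleph_1$ points, so there is $t\notin S_0\oplus S'$.
Put $H_0:=t\oplus S_0$.

Suppose that $\fc=\aleph_1$, and list the Borel null sets as $N_\alpha$, $\alpha<\omega_1$.
Each Borel set of measure one contains a null perfect set, and hence uncountably many points outside $S'$.
Choose distinct points $h_\alpha\notin S'\cup\bigcup_{\beta\le\alpha}N_\beta$, and put $H_0:=\{h_\alpha:\alpha<\omega_1\}$.
\end{proof}

The first construction below follows the pattern of the Michael line~\cite{Mi}.
The second uses the scale argument of Bartoszy\'nski and Shelah~\cite{BS}.

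\begin{proof}[Proof of Theorem~\ref{thm:sierp}]
Let $H$ be given by Lemma~\ref{lem:H}.

(1) Let $Y$ be the set $S\cup H$, with the topology obtained from the usual one by making the points of $S$ isolated.
This space is zero-dimensional and Hausdorff.
The set $\{(s,s):s\in S\}$ is uncountable, closed and discrete in $S\times Y$, so the product is not Lindel\"of.

Let $\cU_1,\cU_2,\dots$ be open covers of $Y$.
The open subsets of $\PN$ whose traces on $Y$ are contained in members of $\cU_n$ cover $H$, so their union has measure one.
Hence some finite $\cF_n\sub\cU_n$ covers the trace on $Y$ of an open set of measure greater than $1-2^{-n}$.
By the Borel--Cantelli lemma, the points of $Y$ missed by infinitely many sets $\bigcup\cF_n$ form a null set.
This set is countable, since $S\cup H$ is Sierpi\'nski.
Enlarging $\cF_n$ to cover the first $n$ of these points, we see that $Y$ is Hurewicz.

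(2) If $|S|<\fb$ and $Y$ is a Hurewicz set of reals, then $S\times Y$ is a union of fewer than $\fb$ copies of $Y$, and so it is Hurewicz.

Assume that $|S|\ge\fb$, and fix distinct points $s_\alpha\in S$, $\alpha<\fb$.
Let $(a_\alpha)_{\alpha<\fb}$ be an unbounded $\le^*$-increasing sequence of infinite sets of even numbers.
The set $\{s_\alpha\oplus b:b\sub a_\alpha\}$ is null and uncountable.
Thus there is an infinite set $b_\alpha\sub a_\alpha$ such that
\[
y_\alpha:=s_\alpha\oplus b_\alpha\notin S\oplus\Fin.
\]
Note that $b_\alpha(n)\ge a_\alpha(n)$ for all $n$.
Let $Y:=H\cup\{y_\alpha:\alpha<\fb\}$, a subspace of $\PN$.
Since $Y$ is disjoint from $S\oplus\Fin$, the operation $\oplus$ maps $S\times Y$ continuously into the infinite subsets of $\N$.
The image contains every set $b_\alpha$, so it is unbounded.
Hence $S\times Y$ is not Hurewicz.

We show that $Y$ is Hurewicz.
Let $Y\sub G=\bigcap_nO_n$, where the sets $O_n$ are open and decreasing.
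Since $H\sub G$, the set $G':=\bigcap_{e\in\Fin}(G\oplus e)$ has measure one.
Choose compact sets $F_1\sub F_2\sub\dots\sub G'$ whose union has measure one.
The set
\[
L_n:=\{x\oplus e:x\in F_n,\ |e|\le n\}
\]
is a compact subset of $G$.
Choose $h(n)$ so that the clopen set $W_n:=\bigcup_{x\in L_n}[x\rs h(n)]$ is contained in $O_n$.
There is $\beta<\fb$ such that the set $I:=\{n:a_\beta(n)>h(n)\}$ is infinite.
Then
\[
F:=\bigcup_m\ \bigcap_{n\in I,\,n\ge m}W_n
\]
is a $\sigma$-compact subset of $G$.
It contains $\bigcup_nF_n$, and hence all but countably many points of $H$.

Suppose that $\alpha\ge\beta$ and $s_\alpha\in\bigcup_nF_n$.
For all but finitely many $n\in I$, we have $s_\alpha\in F_n$ and $b_\alpha(n)>h(n)$.
For these $n$, the set $b_\alpha\cap\{1,\dots,h(n)\}$ has fewer than $n$ elements, and so $y_\alpha\in W_n$.
Thus $y_\alpha\in F$.
Only countably many points $s_\alpha$ lie outside $\bigcup_nF_n$, and therefore $|Y\sm F|<\fb$.
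So $Y\sm F$ is Hurewicz, and it too is contained in a $\sigma$-compact subset of $G$.

(3) If $\fb=\fd$, the sequence $(a_\alpha)_{\alpha<\fb}$ in the proof of (2) can be chosen dominating.
Then $S\times Y$ has a dominating continuous image.
\end{proof}

\begin{rem}
Adding $\aleph_1$ random reals to a model of $\fb=\aleph_2$ preserves this equality and produces a Sierpi\'nski set of cardinality $\aleph_1$.
Thus, for sets of reals, the question of Szewczak and Tsaban has a positive answer under CH and is independent of ZFC.
For general spaces, the answer is positive in ZFC.
\end{rem}

\end{document}
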